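\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\uv}{\mathbf v}
\newcommand{\uw}{\mathbf w}
\newcommand{\eps}{\epsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\FM}{\textup{\textbf{(FM.$\boldsymbol\mu$)}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Localisation in a two-particle Anderson model\\ without induction on scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chulaevsky and Suhov
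on exponential localisation for two particles on $\Z^d$ with a short-range
interaction, in a strong IID external potential. The induction on length
scales used in earlier proofs is replaced by one linear inequality, which is
a contraction in a weighted $\ell_1$ space.
\end{abstract}

\section{The two-particle model.\\ Fractional moments and localisation}

The subject of this paper is the localisation theorem of Chulaevsky and Suhov
\cite[Theorem 1.1]{CS}. We prove it in two steps. One deduces localisation
from a bound on fractional moments of Green's functions (Theorem~\ref{thm:red}).
The other, which contains the new idea, establishes that bound at large
disorder (Theorem~\ref{thm:FM}). No result from the theory of random operators
is assumed, not even single-particle localisation.

Let $\|\cdot\|$ be the sup-norm, on $\Z^d$ and on $\Z^d\times\Z^d$. For sites
$x,y\in\Z^d$, write $x\sim y$ if $\|x-y\|=1$. (Nothing below changes if
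$\sim$ is restricted to the $2d$ nearest neighbours.) The single-particle and
two-particle Hamiltonians, on $\ell_2(\Z^d)$ and $\ell_2(\Z^d\times\Z^d)$, are
\begin{equation}\label{H}
h\varphi(x)=\sum_{y\sim x}\varphi(y)+gV(x;\omega)\varphi(x),
\qquad H=h\otimes\mathbf I+\mathbf I\otimes h+U,
\end{equation}
where $g\in\R$. Points $\ux=(x_1,x_2)$ are called configurations. We write
$\ux\sim\uy$ if $\uy$ is obtained by moving one particle of $\ux$ to a
neighbouring site. A site has at most $3^d$ neighbours, and a configuration at
most $2\cdot3^d$.

The interaction $U$ is a bounded real function on $\Z^d\times\Z^d$, with
$U(\ux)=0$ for $\|x_1-x_2\|>r_0$; here $1\le r_0<\infty$. The random variables
$V(x;\omega)$ are IID, with a bounded and compactly supported density
$\mathrm p_V$. We can therefore fix $K\ge1$ such that
\begin{equation}\label{K}
\mathrm p_V(t)\le \frac{K}{\pi(1+t^2)},\qquad t\in\R .
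\end{equation}

\begin{Thm}\label{thm:main}
There is $g_0=g_0(d,r_0,K)\in(0,\infty)$ such that, for every $g$ with
$|g|>g_0$, the following holds with probability one. The spectrum of $H$ is
pure point, and every eigenfunction $\Psi$ of $H$ satisfies
\begin{equation}\label{decay}
|\Psi(\ux)|\le C_\Psi(\omega)\,e^{-m_+\|\ux\|},\qquad \ux\in\Z^d\times\Z^d,
\end{equation}
with the nonrandom mass $m_+=\dfrac{\ln(|g|/g_0)}{16(r_0+5)}$.
\end{Thm}

Since $m_+\to\infty$ as $|g|\to\infty$, this includes the form of the theorem
in \cite{CS} where the mass is prescribed in advance. The permutation symmetry
of $U$ assumed there is not needed, and $g_0$ does not depend on the size
of $U$.

\medskip\noindent
{\bf Remark.} Read literally, the sup-norm in Eqn (1.1) of \cite{CS} would
also let both particles hop at once. The operator analysed in that paper is
the tensor sum \eqref{H}: see its Eqns (3.13) and (3.14), on which its proof
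depends. The tensor sum is also the model of \cite{AW,C3,KN}. We make no claim
about simultaneous hops.
\medskip

For $\Lam\subseteq\Z^d$, let $h_\Lam$ and $H_\Lam$ be the restrictions of the
matrices $h$ and $H$ to $\Lam$ and to $\Lam^2=\Lam\times\Lam$, respectively.
The Green's functions (GFs) $G^{(1)}_\Lam(x,y;z)$ and $G_\Lam(\ux,\uy;z)$ are
the matrix elements of $(h_\Lam-z)^{-1}$ and $(H_\Lam-z)^{-1}$. We set them to
zero when a particle lies outside $\Lam$. They are symmetric in the two spatial
arguments and depend only on the potential in $\Lam$. Given $\mu>0$, consider
the following property.

\begin{quote}
\FM\ \ {\sl For every configuration $\uy$ there is $C_\uy<\infty$ such that,
for all finite $\Lam\subset\Z^d$ and all $z$ with $\im z>0$,}
\[
\sum_{\ux}e^{\mu\|\ux\|}\,\E\,|G_\Lam(\ux,\uy;z)|^{1/4}\le C_\uy .
\]
\end{quote}

\begin{Thm}\label{thm:red}
Let $g\ne0$ and assume \FM. Then, with probability one, $H$ has pure point
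spectrum and all its eigenfunctions satisfy \eqref{decay} with $m_+=\mu/4$.
\end{Thm}

\begin{Thm}\label{thm:FM}
There is $g_0=g_0(d,r_0,K)\in(0,\infty)$ such that, for $|g|>g_0$, property
\FM\ holds with $\mu=\dfrac{\ln(|g|/g_0)}{4(r_0+5)}$.
\end{Thm}

These two statements together give Theorem~\ref{thm:main}. Both use the
following averaging bounds, proved in Section~\ref{sec:avg}. For
$S\subset\Z^d$, let $\E_S$ denote integration over the variables $V(a)$,
$a\in S$, with all others fixed. Let
$\nu_\ux(J)=\langle\delta_\ux,\one_J(H)\delta_\ux\rangle$ be the spectral
measure at $\ux$, and $|J|$ the Lebesgue measure of a Borel set $J\subset\R$.

\begin{Lem}\label{lem:avg}
Let $g\neq0$.

{\rm(a)} Suppose that $S$ consists of one or two sites, and that each of
$\ux,\uy$ has a particle in $S$. Then, for all $\Lam$ and $\im z>0$,
\[
\E_S\,|G_\Lam(\ux,\uy;z)|^{1/2}\le 2K^2|g|^{-1/2}.
\]
The same bound holds for $G^{(1)}_\Lam(x,y;z)$ when $x,y\in S$.

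{\rm(b)} If $\ux$ has a particle at $a$, then
$\E_{\{a\}}\,\nu_\ux(J)\le K|g|^{-1}|J|$ for every Borel set $J$.
\end{Lem}

The earlier proofs of Theorem~\ref{thm:main} known to us all use an induction
on length scales. The original one is a variable-energy multi-scale analysis
(MSA). It was followed by a bootstrap MSA \cite{KN} and by a simpler
fixed-energy MSA \cite{C1,C2}; in \cite{C2} exponential decay of
eigenfunctions is obtained under an additional hypothesis on $V$. Closest to
our argument is the fractional-moment method (FMM) of Aizenman and Warzel
\cite{AW}, developed further in \cite{FW} and presented for two particles in
\cite{C3}. It iterates a nonlinear inequality along a sequence of doubling
scales, and it passes from GFs to eigenfunction correlators and back. As
pointed out in \cite{C3}, the FMM thereby loses the single-scale character it
has for one particle \cite{AM}. Direct FMM iterations are known for the droplet
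spectrum of the XXZ chain \cite{BW,EKS}, but they rely on deterministic decay
away from clustered configurations, which is absent here.

The obstacle to a direct iteration is that, when a few sites are removed from
$\Lam$, the new boundary of $\Lam^2$ is not local. One particle is next to the
removed sites, but the other may be anywhere. We keep this unrestricted sum.
Around each configuration we remove a neighbourhood whose radius is
proportional to the distance between the particles, and obtain an inequality
$f\le b+Tf$ for the fractional moments. The row sums of the kernel $T$ are
infinite, so no maximum principle applies. Its \emph{column} sums, however,
are small, and so it suffices to sum the inequality over all configurations.
This observation is our contribution. The other ingredients are known, and are
credited where they appear.

We use throughout the inequality $|\sum_j a_j|^s\le\sum_j|a_j|^s$, $0<s<1$.

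\section{Proof of Theorem \ref{thm:red}}

The energies at which a box is singular form a set of small Lebesgue measure,
as in \cite{MS}. This set then also has small spectral measure at any
configuration with a particle outside the box. Averaging at such a particle is
the idea used by Fauser and Warzel \cite[Section~2]{FW}.

\medskip\noindent
{\it Step 1: singular energies.} Let $I$ be a nonrandom compact interval
containing the spectrum of $H$ almost surely. Fix $\uy$, and put
$\Lam_L=[-L,L]^d\cap\Z^d$. For an integer $L\ge\|\uy\|$, let $\Sigma_L$ consist
of those $E\in I$ which are eigenvalues of $H_{\Lam_L}$ or satisfy
\[
\sum_{\|\uu\|=L}|G_{\Lam_L}(\uu,\uy;E)|>e^{-\mu L}.
\]
Apart from the finitely many eigenvalues,
\[
\one_{\Sigma_L}(E)\le e^{\mu L/4}\,\lim_{\eta\downarrow0}
\sum_{\|\uu\|=L}|G_{\Lam_L}(\uu,\uy;E+i\eta)|^{1/4}.
\]
Hence $\E\,|\Sigma_L|\le|I|\,C_\uy e^{-3\mu L/4}$, by Fatou's lemma and \FM.

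If $\|\ux\|=L+1$, then $\ux$ has a particle at a site $a\notin\Lam_L$, and
$\Sigma_L$ does not depend on $V(a)$. Lemma~\ref{lem:avg}(b) gives
$\E\,\nu_\ux(\Sigma_L)\le K|g|^{-1}\E\,|\Sigma_L|$. Consequently
\begin{equation}\label{Z}
Z_\uy=\sum_{L\ge\|\uy\|}e^{\mu L/2}\sum_{\|\ux\|=L+1}\nu_\ux(\Sigma_L)
\end{equation}
has finite expectation. With probability one, $Z_\uy<\infty$ for all $\uy$.
Fix a sample of the potential with this property.

We need one standard observation (cf.\ \cite{DK}):
\begin{quote}
$(*)$\ \ {\sl If $E\in I$ and $\Psi$ is a polynomially bounded solution of
$H\Psi=E\Psi$ with $\Psi(\uy)\ne0$, then $E\in\Sigma_L$ for all large $L$.}
\end{quote}
Indeed, if $E\notin\Sigma_L$, then solving the equation in $\Lam_L^2$ gives
\[
|\Psi(\uy)|=\Big|\sum_{\substack{\|\uu\|=L,\ \|\uu'\|=L+1\\ \uu\sim\uu'}}
G_{\Lam_L}(\uy,\uu;E)\Psi(\uu')\Big|
\le 2\cdot3^d\,e^{-\mu L}\max_{\|\uu'\|=L+1}|\Psi(\uu')|,
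\]
and the right-hand side tends to zero as $L\to\infty$.

\medskip\noindent
{\it Step 2: decay of eigenfunctions.} Let $\Psi$ be a normalised eigenfunction
with eigenvalue $E$, and choose $\uy$ with $\Psi(\uy)\neq0$. By $(*)$ and
\eqref{Z}, for large $L$ and $\|\ux\|=L+1$,
\[
|\Psi(\ux)|^2\le\nu_\ux(\{E\})\le\nu_\ux(\Sigma_L)\le Z_\uy\,e^{-\mu L/2}.
\]
This gives \eqref{decay} with $m_+=\mu/4$.

\medskip\noindent
{\it Step 3: pure point spectrum.} Fix $\uy$. The spectral theorem identifies
the cyclic subspace of $\delta_\uy$ with $L_2(\nu_\uy)$, so that $\delta_\uy$
becomes the function $1$ and $H$ becomes multiplication by $E$. The orthogonal
projection $P$ on this subspace commutes with $H$. Let $E\mapsto\Psi_E(\ux)$ be
the function representing $P\delta_\ux$. Applying $P$ to the finite sum
$H\delta_\ux=\sum_{\uu}H(\ux,\uu)\delta_\uu$, we see that $H\Psi_E=E\Psi_E$
for $\nu_\uy$-almost every $E$. Also $\Psi_E(\uy)=1$, and
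\begin{equation}\label{gen}
\int_J|\Psi_E(\ux)|^2\,\nu_\uy(dE)=\|P\one_J(H)\delta_\ux\|_2^2\le\nu_\ux(J).
\end{equation}
By \eqref{gen} with $J=\R$ and with $J=\Sigma_L$, and by \eqref{Z}, the two sums
\[
\sum_\ux\frac{|\Psi_E(\ux)|^2}{(1+\|\ux\|)^{2d+1}},
\qquad
\sum_{L\ge\|\uy\|}\one_{\Sigma_L}(E)\sum_{\|\ux\|=L+1}|\Psi_E(\ux)|^2
\]
are $\nu_\uy$-integrable, hence finite for $\nu_\uy$-almost every $E$. For such
$E$, the first sum shows that $\Psi_E$ is polynomially bounded. The second sum
and $(*)$ then show that $\Psi_E\in\ell_2$. Thus $\nu_\uy$ is carried by the
countable set of eigenvalues of $H$. As $\uy$ is arbitrary, the spectrum is
pure point. \qed

\section{The single-scale scheme.\\ The neighbourhood of a configuration}

In this section and the next, $\Lam$ is finite and $\im z>0$. All bounds are
uniform in $\Lam$ and $z$, and we usually omit $z$. Set
\[
\eps=(2\cdot3^dK^2)^{1/2}\,|g|^{-1/4}
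\]
and assume that $\eps\le1$. For any GF $G$ covered by Lemma~\ref{lem:avg}(a),
\begin{equation}\label{apriori}
\E_S\,|G|^{1/2}\le3^{-d}\eps^2\le1,\qquad\text{and hence}\qquad
\E_S\,|G|^{1/4}\le1.
\end{equation}
We begin with the single-particle bound of Aizenman and Molchanov \cite{AM}.

\begin{Lem}\label{lem:one}
If $n\ge1$ is an integer and $\|x-y\|\ge n-1$, then
$\E\,|G^{(1)}_\Lam(x,y)|^{1/2}\le\eps^{2n}$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:one}]
For $n=1$, use \eqref{apriori}. If $n\ge2$ and $x,y\in\Lam$, then $x\ne y$,
and the resolvent identity gives
\[
G^{(1)}_\Lam(x,y)=-G^{(1)}_\Lam(x,x)\sum_{x'\sim x}
G^{(1)}_{\Lam\setminus\{x\}}(x',y).
\]
The sum does not depend on $V(x)$, so integration over $V(x)$ yields the
factor $3^{-d}\eps^2$. The sum has at most $3^d$ terms, and the assertion for
$n-1$ applies to each of them.
\end{proof}

\begin{Def}\label{def:nbh}
The radius of a configuration $\ux$ is the integer $n=n(\ux)\ge1$ with
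\begin{equation}\label{n}
(r_0+3)(n-1)\le\|x_1-x_2\|<(r_0+3)\,n .
\end{equation}
Given $\ux\in\Lam^2$, we divide $\Lam$ into the core $A$, the shell $\Gamma$
and the exterior $B$. They consist of the sites of $\Lam$ whose distance from
$\{x_1,x_2\}$ is, respectively, less than $n$, equal to $n$, and greater
than $n$.
\end{Def}

For $D\subseteq\Lam$, let $\partial D$ be the set of pairs $(\uu,\uu')$ with
$\uu\in D^2$, $\uu'\in\Lam^2\setminus D^2$ and $\uu\sim\uu'$. No site of $A$ is
a neighbour of a site of $B$. Therefore,
\begin{equation}\label{shell}
\text{for }(\uu,\uu')\in\partial A\cup\partial B,
\text{ the particle that moves lands in }\Gamma .
\end{equation}

The next lemma says that leaving the core has a cost exponential in the
radius. The partial eigenfunction expansion in its proof is a familiar device;
see, e.g., \cite{C1,KN}.

\begin{Lem}\label{lem:core}
In the setting of Definition~{\rm\ref{def:nbh}}, with a constant
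$C_1=C_1(d)\ge1$,
\begin{equation}\label{exit}
\sum_{(\uu,\uu')\in\partial A}\big(\E\,|G_A(\ux,\uu)|^{1/2}\big)^{1/2}
\le(C_1\eps)^n .
\end{equation}
Moreover, $G_A(\ux,\uy)=0$ unless $\|\ux-\uy\|\le R_\uy:=\|y_1-y_2\|+r_0+3$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:core}]
The set $\partial A$ has at most $8\cdot3^d(2n)^{2d}$ elements, and
$2n\le2^n$. So \eqref{exit} will follow from
\begin{equation}\label{exit1}
\E\,|G_A(\ux,\uu)|^{1/2}\le(2n)^d\eps^{2n},\qquad(\uu,\uu')\in\partial A .
\end{equation}

If $n=1$, then \eqref{exit1} follows from \eqref{apriori}. In this case
$A=\{x_1,x_2\}$, so every $\uy\in A^2$ has
$\|\ux-\uy\|\le\|x_1-x_2\|<r_0+3$.

Let $n\ge2$. Then $A=A_1\cup A_2$, where
$A_j=\{a\in\Lam:\|a-x_j\|\le n-1\}$. By \eqref{n},
\[
\dist(A_1,A_2)\ge(r_0+1)(n-1)>r_0\ge1 .
\]
Hence no particle can hop between $A_1$ and $A_2$, and $U$ vanishes on
$A_1\times A_2$. So $\ell_2(A_1\times A_2)$ is invariant under $H_A$, which acts
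there as $h_{A_1}\otimes\mathbf I+\mathbf I\otimes h_{A_2}$. In particular,
$G_A(\ux,\uy)\ne0$ forces $\uy\in A_1\times A_2$, and then
$\|\ux-\uy\|\le n-1\le\|y_1-y_2\|$.

It remains to check \eqref{exit1} for $\uu\in A_1\times A_2$. Suppose that the
first particle is the one that moves; the other case is the same. By
\eqref{shell}, $\|u_1-x_1\|\ge n-1$. Let $\varphi_k$ be a real orthonormal
eigenbasis of $h_{A_2}$, with eigenvalues $\lambda_k$. Then
\[
G_A(\ux,\uu;z)=\sum_k\varphi_k(x_2)\varphi_k(u_2)\,
G^{(1)}_{A_1}(x_1,u_1;z-\lambda_k).
\]
There are at most $(2n)^d$ terms, and $|\varphi_k|\le1$. The $\lambda_k$ depend
only on the potential in $A_2$, which is independent of that in $A_1$.
Conditioning on the former and applying Lemma~\ref{lem:one} gives
\eqref{exit1}.
\end{proof}

\section{The contraction inequality.\\ Proof of Theorem \ref{thm:FM}}

Fix $\uy$, $z$ and a cube $\Lam_L$, and set
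\[
f(\ux)=\max_{\Lam\subseteq\Lam_L}\E\,|G_\Lam(\ux,\uy;z)|^{1/4}.
\]
This function is bounded and has finite support. With $C_2=2\cdot3^dC_1$,
define
\begin{align*}
T(\ux,\uv)&=(C_2\eps)^{n(\ux)}\,
\one\Big(\min_{i,j}\|x_i-v_j\|\le n(\ux)+1\Big),\\
b(\ux)&=\one\big(\|\ux-\uy\|\le R_\uy\big)+T(\ux,\uy).
\end{align*}

\begin{Lem}\label{lem:lin}
For every configuration $\ux$,
\begin{equation}\label{lin}
f(\ux)\le b(\ux)+\sum_\uv T(\ux,\uv)f(\uv).
\end{equation}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Take $\Lam\subseteq\Lam_L$ with $\ux,\uy\in\Lam^2$, and let $n,A,\Gamma,B$ be
as in Definition~\ref{def:nbh}. For $D\subseteq\Lam$, $\uw\in D^2$ and
$\uw'\in\Lam^2$, the resolvent identity reads
\begin{equation}\label{GRE}
G_\Lam(\uw,\uw')=G_D(\uw,\uw')-\sum_{(\uu,\uu')\in\partial D}
G_D(\uw,\uu)\,G_\Lam(\uu',\uw').
\end{equation}
There are two cases.

\smallskip
(I) {\it $\uy\notin B^2$.} Then a particle of $\uy$ is within distance $n$ of
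$\{x_1,x_2\}$, so $T(\ux,\uy)=(C_2\eps)^n$. Use \eqref{GRE} with $D=A$,
$\uw=\ux$ and $\uw'=\uy$. The Cauchy--Schwarz inequality, \eqref{apriori} and
Lemma~\ref{lem:core} give
\[
\E\,|G_\Lam(\ux,\uy)|^{1/4}\le\E\,|G_A(\ux,\uy)|^{1/4}+(C_1\eps)^n\le b(\ux).
\]

(II) {\it $\uy\in B^2$.} We decouple across the shell, as in \cite{ASFH,AW}.
Apply \eqref{GRE} at $\uw=\ux$ with $D=A$, and then at $\uw=\uy$ with $D=B$.
Both times the first term on the right vanishes, because $\uy\notin A^2$ and,
by \eqref{shell}, $\uu'\notin B^2$ for $(\uu,\uu')\in\partial A$. Thus
\[
G_\Lam(\ux,\uy)=\sum_{(\uu,\uu')\in\partial A}\ \sum_{(\uv,\uv')\in\partial B}
G_A(\ux,\uu)\,G_\Lam(\uu',\uv')\,G_B(\uv,\uy).
\]
In each term, choose a set $S\subseteq\Gamma$ of at most two sites containing a
particle of $\uu'$ and a particle of $\uv'$. This is possible by \eqref{shell}.
Only the middle factor depends on the potential in $S$, and
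$\E_S|G_\Lam(\uu',\uv')|^{1/4}\le1$ by \eqref{apriori}. The two outer factors
are independent, since $A\cap B=\emptyset$. Hence
\[
\E\,|G_\Lam(\ux,\uy)|^{1/4}\le
\sum_{(\uu,\uu')\in\partial A}\E\,|G_A(\ux,\uu)|^{1/4}
\sum_{(\uv,\uv')\in\partial B}\E\,|G_B(\uv,\uy)|^{1/4}.
\]
The first sum is at most $(C_1\eps)^n$, by \eqref{exit} and Jensen's
inequality. In the second, each term is at most $f(\uv)$, as
$B\subseteq\Lam_L$. Each $\uv$ occurs at most $2\cdot3^d$ times and has a
particle next to $\Gamma$, hence within distance $n+1$ of $\{x_1,x_2\}$. So the
product is at most $\sum_\uv T(\ux,\uv)f(\uv)$.

\smallskip
Taking the maximum over $\Lam$ yields \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FM}]
Put $\kappa=r_0+5$ and $C_3=2(2\kappa+1)^{2d}C_2$, and let
\[
g_0=(3C_3)^4\,(2\cdot3^dK^2)^2,\qquad |g|>g_0,\qquad
\mu=\frac{\ln(|g|/g_0)}{4\kappa}.
\]
Then $C_3\eps e^{\kappa\mu}=1/3$; in particular, $\eps\le1$.

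We estimate the weighted column sums of $T$. Fix $\uv$, and suppose that
$T(\ux,\uv)\neq0$ and $n(\ux)=n$. One particle of $\ux$ is within distance
$n+1$ of some $v_j$. By \eqref{n}, \emph{both} particles are then within
distance $\kappa n$ of that $v_j$. So $\|\ux\|\le\|\uv\|+\kappa n$, and the
number of such $\ux$ is at most $2(2\kappa n+1)^{2d}\le(C_3/C_2)^n$. It follows
that
\begin{equation}\label{col}
\sum_\ux e^{\mu\|\ux\|}\,T(\ux,\uv)\le
e^{\mu\|\uv\|}\sum_{n\ge1}\big(C_3\eps e^{\kappa\mu}\big)^n
=\tfrac12\,e^{\mu\|\uv\|}.
\end{equation}

Write $\|f\|_{1,\mu}=\sum_\ux e^{\mu\|\ux\|}f(\ux)$; this is finite because $f$
has finite support. Multiply \eqref{lin} by $e^{\mu\|\ux\|}$ and sum over
$\ux$. By \eqref{col},
$\|f\|_{1,\mu}\le\|b\|_{1,\mu}+\frac12\|f\|_{1,\mu}$. Using \eqref{col} once
more, with $\uv=\uy$, we obtain
\[
\|f\|_{1,\mu}\le2\|b\|_{1,\mu}\le
2\sum_{\|\ux-\uy\|\le R_\uy}e^{\mu\|\ux\|}+e^{\mu\|\uy\|}=:C_\uy .
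\]
The constant $C_\uy$ depends neither on $L$ nor on $z$, and every finite $\Lam$
lies in some $\Lam_L$. This is \FM.
\end{proof}

\section{Proof of Lemma \ref{lem:avg}}\label{sec:avg}

Part (a) is a version of \cite[Theorem 2.1]{AW}, and part (b) is the usual
spectral averaging (cf.\ \cite{SW}). We obtain both from the Poisson formula.
For (a), this is the classical proof of Kolmogorov's inequality for conjugate
functions.

Changing the signs of $g$ and $V$ if necessary, assume that $g>0$. As a
function of $t=(V(a))_{a\in S}$, the operator $H_\Lam-z$, or $h_\Lam-z$, has
the form
\[
M(t)=M_0+g\sum_{a\in S}t_aN_a-z .
\]
Here $M_0$ is bounded and self-adjoint, and $N_a\ge0$ is multiplication by the
number of particles at $a$. Let the $t_a$ range over the closed lower
half-plane. Then $\im M(t)\le-\im z$, so $M(t)$ has an inverse of norm at most
$1/\im z$, holomorphic in each $t_a$.

Take a unit vector $\phi$ supported on configurations with a particle in $S$.
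Set $\psi=M(t)^{-1}\phi$ and $F(t)=\langle\phi,\psi\rangle$, the scalar product
being linear in its second argument. Since
$F(t)=\langle M(t)\psi,\psi\rangle$,
\[
\im F(t)=\im z\,\langle\psi,\psi\rangle
+g\sum_{a\in S}|\im t_a|\,\langle\psi,N_a\psi\rangle>0 .
\]
On the support of $\phi$ we have $\sum_{a\in S}N_a\ge1$, and so
$\sum_{a\in S}\langle\psi,N_a\psi\rangle\ge|\langle\phi,\psi\rangle|^2$. At the
point $t^*$ with all coordinates equal to $-i$, this gives
$|F(t^*)|\ge g|F(t^*)|^2$, that is,
\[
|F(t^*)|\le1/g .
\]

Let $\gamma(dt)=\prod_{a\in S}\pi^{-1}(1+t_a^2)^{-1}dt_a$ on $\R^S$. The
functions $F$ and $(-iF)^{1/2}$ are bounded and holomorphic in each variable.
By the Poisson formula, applied to one variable at a time, their
$\gamma$-integrals equal their values at $t^*$. Furthermore,
$|F|^{1/2}\le\sqrt2\,\re\,(-iF)^{1/2}$, because $\re(-iF)>0$. In view of
\eqref{K},
\begin{equation}\label{two}
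\E_S\,|F|^{1/2}\le\sqrt2\,K^{2}g^{-1/2},\qquad
\E_S\,\im F\le K^{\#S}g^{-1}.
\end{equation}

For $\ux=\uy$, part (a) follows from the first bound with $\phi=\delta_\ux$.
For distinct $\ux,\uy\in\Lam^2$, the symmetry of the GF gives
$G_\Lam(\ux,\uy)=\frac12(F_+-F_-)$, where $F_\pm$ correspond to
$\phi=(\delta_\ux\pm\delta_\uy)/\sqrt2$. The first bound again yields (a). The
single-particle case is identical.

For (b), take $\Lam=\Z^d$, $S=\{a\}$ and $\phi=\delta_\ux$, and put
$\bar\nu=\E_{\{a\}}\nu_\ux$. The second bound in \eqref{two} says that
\[
\frac1\pi\int\frac{\eta\;\bar\nu(d\lambda)}{(\lambda-E)^2+\eta^2}
\le\frac K{\pi g},\qquad E\in\R,\ \eta>0 .
\]
As $\eta\downarrow0$, the measures with these densities converge weakly to
$\bar\nu$. So $\bar\nu$ has a density bounded by $K/(\pi g)$. This proves the
lemma, and with it Theorem~\ref{thm:main}. \qed

\end{document}
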